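\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Wavelets and the analytic wavefront set]{Wavelet characterizations of the analytic wavefront set: dilation groups, orthonormal bases and compactly supported wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the decay of wavelet coefficients can detect the analytic singularities of a distribution. For systems generated by dilating one function, we find the exact limit: the natural decay criterion for the wavefront set relative to a Denjoy--Carleman class can be realized if and only if the class is not quasianalytic.

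This limit disappears when the filters depend on the scale. Using Daubechies filters of order $2^j$ at scale $2^{-j}$, with a balanced choice of roots, we construct an orthonormal wavelet basis of $L^2(\RR^d)$ with the following property: a tempered distribution is analytic near a point if and only if its coefficients near that point decay exponentially in the frequency. The same filters give a Parseval frame that characterizes the signed analytic wavefront set. This one frame also characterizes, without loss, the Sobolev wavefront sets of all orders and the $C^\infty$, Gevrey and Denjoy--Carleman wavefront sets. Truncation gives Riesz bases and frames of compactly supported functions for which the criteria hold for all distributions.
\end{abstract}
\maketitle

\noindent\textbf{\small Keywords:} {\small analytic wavefront set; Denjoy--Carleman classes; nonstationary wavelets; Daubechies filters; shearlets}

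\noindent\textbf{\small AMS Subject Classification:} {\small 42C40; 42C15; 35A18; 26E10}

\section{Introduction}

The smoother a function is near a point, the faster its wavelet coefficients near that point tend to zero. Directional systems turn this principle into a test for the wavefront set. We want to know how far up the scale of regularity the principle extends, and in particular whether it reaches real analyticity.

The lower part of the scale is well understood. The $C^\infty$ wavefront set is characterized by curvelets \cite{CD}, by shearlets \cite{KL,Gr}, and by wavelets over many other dilation groups \cite{FFV}. Criteria for microlocal Sobolev regularity are given in \cite{CD,HPS}. Our starting point is the work of F\"uhr and Ghandehari \cite{FG}, who obtain criteria of finite order for compactly supported wavelets. Their criteria have three limitations: the necessary and the sufficient decay rates differ, the number of vanishing moments bounds the order, and opposite directions are not distinguished.

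We look for a single system $(e_n)$, with centers $x_n$, directions $\omega_n$ and frequency scales $\lambda_n$, such that the analytic wavefront set $WF_A(u)$ is given by
\begin{equation}\label{eq:goal}
\begin{split}
(x,\omega)\notin WF_A(u)\ \Leftrightarrow\ &\exists\text{ neighborhood }U\times W\text{ of }(x,\omega)\ \ \exists\,c,C>0\\
&\forall\,n\text{ with }(x_n,\omega_n)\in U\times W:\ |\ip{u}{e_n}|\le Ce^{-c\lambda_n},
\end{split}
\end{equation}
and such that slower decay corresponds exactly to each of the larger regularity classes. The FBI transform provides a continuous test of this kind \cite{Sj}, \cite[Section 9.6]{H1}. From wavelets one expects more, namely a discrete expansion that is tight or even orthonormal.

Classical wavelets cannot deliver this. Roughly speaking, \eqref{eq:goal} forces a mother wavelet to decay exponentially and to have all moments zero. The same conflict underlies the theorems that no orthonormal wavelet decays exponentially in both time and frequency \cite{Ba}, or is smooth with bounded derivatives and exponential decay \cite[Corollary 5.5.3]{Da}. Subexponential decay is possible \cite{DH}.

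We avoid the conflict by using a nonstationary multiresolution analysis, as in \cite{BN,CoDy}. In those papers the order of the filters grows slowly enough to give compactly supported $C^\infty$ wavelets. We let the order be proportional to the frequency. The filter length, measured in the space variable, then stays of order one at all scales, so localization in space is no longer automatic. We recover it by choosing the roots of the Daubechies polynomials so that their contributions to the phase nearly cancel.

The closest earlier results known to us are the following. Debrouwere and Vindas \cite{DV} describe quasianalytic wavefront sets by Fourier series, after multiplying $u$ by a sequence of cutoffs adapted to the point. Saff and Totik \cite{ST} and Mhaskar and Prestin \cite{MP} construct polynomial approximations in one variable that converge geometrically wherever the target is analytic. We know of no earlier orthonormal basis that characterizes local analyticity, and of no earlier discrete tight frame that satisfies \eqref{eq:goal}.

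\subsection{Overview of the paper and main results}
We prove four main results.
\begin{itemize}
\item Theorems \ref{thm:nogo} and \ref{thm:shear} show that dilates of a single wavelet can satisfy the decay criterion for a Denjoy--Carleman class exactly when the class is not quasianalytic.
\item Theorem \ref{thm:main}(a),(b) gives orthonormal bases that characterize local regularity, and wavefront sets up to coordinate reflections, in all classes from $H^s$ to the analytic class.
\item Theorem \ref{thm:main}(c) gives a Parseval frame that does the same for the signed wavefront sets. In particular it satisfies \eqref{eq:goal}.
\item Theorem \ref{thm:compact} carries these criteria over to compactly supported wavelets and arbitrary distributions.
\end{itemize}
Section \ref{sect:def} fixes the definitions, including the notion of a localized family. Section \ref{sect:crit} proves direct and inverse theorems for such families, and Section \ref{sect:group} treats systems generated by dilations. Section \ref{sect:filters} contains the key estimate, Lemma \ref{lem:filter}, which is used in Section \ref{sect:main} to construct the bases and the frame. We close with a comparison to \cite{FG}.

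\section{Basic definitions regarding wavefront sets and localized families}\label{sect:def}

We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$, $\ip uf=u(\overline f)$ and $\jb x=1+|x|$. For $W\subset S^{d-1}$, let $C(W)=\{r\omega: r>0,\ \omega\in W\}$. Neighborhoods are open. Positive constants $c,C$ may change from line to line.

\subsection{Wavefront sets}
Following \cite[Section 8.4]{H1}, a \textbf{weight sequence} is a nondecreasing sequence $L=(L_N)_{N\ge0}$ with $L_0=1$, $N\le L_N$ and $L_{N+1}\le CL_N$. The class $C^L$ consists of the functions that locally satisfy $|\partial^\alpha f|\le C^{k+1}L_k^k$, where $k=|\alpha|$. The sequence $L_N=N+1$ gives the analytic functions, and $L_N=(N+1)^\sigma$ gives the Gevrey class of order $\sigma$. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{H1}, $C^L$ is \textbf{quasianalytic} (its elements are determined by one Taylor series) exactly when $\sum 1/L_N=\infty$.

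A point $(x_0,\omega_0)\in\RR^d\times S^{d-1}$ lies outside $WF_L(u)$ if there are a neighborhood $W$ of $\omega_0$ and a bounded sequence $u_N\in\mathcal E'(\RR^d)$, equal to $u$ on a fixed neighborhood of $x_0$, with
\begin{equation}\label{eq:WFL}
|\widehat{u_N}(\xi)|\le C^{N+1}(L_N/|\xi|)^N\qquad(\xi\in C(W),\ N\ge1).
\end{equation}
For $L_N=N+1$ this defines $WF_A(u)$. The point lies outside the Sobolev wavefront set $WF^s(u)$ if $\jb\xi^s\widehat{\varphi u}\in L^2(C(W))$ for some neighborhood $W$ of $\omega_0$ and some $\varphi\in C_c^\infty$ equal to one near $x_0$. The $C^\infty$ wavefront set $WF(u)$ is the closure of $\bigcup_sWF^s(u)$.

We use the following standard facts. For $WF_L$ see \cite[8.4.4--8.4.6]{H1}, and for $WF^s$ see \cite[Section 18.1]{H3}.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Let $F\subset S^{d-1}$ be compact. If $\{x_0\}\times F$ misses $WF_L(u)$, or $WF^s(u)$, then the defining condition holds with $W$ a neighborhood of $F$.
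\item\label{W2} We have $WF^s\subset WF\subset WF_L\subset WF_A$. Each of these sets is subadditive in $u$, and projects onto the set of points near which $u$ fails to be in $H^s$, $C^\infty$, $C^L$ or analytic, respectively.
\item\label{W3} If $v\in\cS'$ and $|\widehat v(\xi)|\le Ce^{-c|\xi|}$ on an open cone $C(W)$, then $WF_A(v)$ misses $\RR^d\times W$.
\end{enumerate}
For \ref{W3}, note that $1_{C(W)}\widehat v$ is the Fourier transform of an analytic function. The rest is covered by \cite[Lemma 8.4.17]{H1}, which says that the directions in $WF_A(v)$ lie in the limit cone at infinity of $\operatorname{supp}\widehat v$.

\begin{defn}
A function $r:[1,\infty)\to[0,\infty)$ is \textbf{$L$-small} if, for some $C$,
\[
r(\lambda)\le C^{N+1}(L_N/\lambda)^N\qquad(\lambda\ge1,\ N\ge0).
\]
Numbers $c_n$ attached to scales $\lambda_n$ are $L$-small if $|c_n|\le r(\lambda_n)$ for such an $r$.
\end{defn}

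For $L_N=(N+1)^\sigma$ this means $r(\lambda)\le C\exp(-c\lambda^{1/\sigma})$. The function $e^{-c\lambda}$ is $L$-small for every $L$, because $e^{-c\lambda}\le(N/c\lambda)^N$. The condition $L_{N+1}\le CL_N$ gives
\begin{equation}\label{eq:shift}
L_{N+k}^{N+k}\le C_k^{N+1}L_N^N ,
\end{equation}
so multiplication by a power of $\lambda$ preserves $L$-smallness.

\subsection{Localized families}
Let $(I,\mu)$ be a $\sigma$-finite measure space. We consider measurable families of functions $e_n\in\cS(\RR^d)$, $n\in I$, with labels $x_n\in\RR^d$, $\omega_n\in S^{d-1}$ and $\lambda_n\ge1$. A closed subgroup $\cR\subset O(d)$ records which directions the family cannot tell apart.

\begin{defn}\label{def:loc}
The family is \textbf{$L$-localized modulo $\cR$} if the following hold for some $A\ge1$.
\begin{enumerate}[label=\textup{(L\arabic*)},start=0]
\item\label{L0} $\int_I\lambda_n^{-A}\jb{x_n}^{-A}\dd\mu(n)<\infty$.
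\item\label{L1} Each $e_n$ extends holomorphically to $\{x+iy:|y|<1/A\}$, and for every $K$,
\[
|e_n(x+iy)|\le C_K\lambda_n^A\,e^{A\lambda_n|y|}\jb{x-x_n}^{-K}.
\]
For all $K$ and $\delta>0$ there is an $L$-small $r$ such that $C_K\lambda_n^A$ can be replaced by $r(\lambda_n)$ when $|x-x_n|\ge\delta$.
\item\label{L2} $|\widehat{e_n}|\le A$. For every $\delta>0$ there are $c,C$ such that $|\widehat{e_n}(\xi)|\le Ce^{-c(\lambda_n+|\xi|)}$, unless
\[
\lambda_n/A\le|\xi|\le A\lambda_n\quad\text{and}\quad\operatorname{dist}(\xi/|\xi|,\cR\omega_n)<\delta .
\]
\end{enumerate}
If this holds for $L_N=N+1$, and hence for all $L$, the family is \textbf{analytically localized modulo $\cR$}.
\end{defn}

The indices affiliated to $U\subset\RR^d$ and $W\subset S^{d-1}$ are
\[
I(U,W)=\{n\in I: x_n\in U,\ \cR\omega_n\cap W\ne\emptyset\}.
\]

\begin{lem}\label{lem:basic}
Let $(e_n)$ be $L$-localized.
\begin{enumerate}[label=(\alph*)]
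\item For every $K$ there is $C$ such that, for all $\alpha$ and $k=|\alpha|$,
\[
|\partial^\alpha e_n(x)|\le C^{k+1}(\lambda_n+k)^k\lambda_n^A\jb{x-x_n}^{-K}.
\]
On $|x-x_n|\ge\delta$, the factor $\lambda_n^A$ can be replaced by an $L$-small one.
\item If $v$ ranges over a bounded subset of $\cS'$ and vanishes on $B_{2\delta}(x_0)$, then $\sup_v|\ip v{e_n}|$ is $L$-small on $\{n:x_n\in B_\delta(x_0)\}$.
\item For $u$ in a bounded subset of $\mathcal E'$, the numbers $c_n=\ip u{e_n}$ satisfy, with uniform $C$ and $K$,
\begin{equation}\label{eq:temp}
|c_n|\le C\lambda_n^K\jb{x_n}^{-A}.
\end{equation}
For any $(c_n)$ obeying \eqref{eq:temp}, $\int c_ne_n\dd\mu$ converges absolutely in some $H^{-N}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Cauchy's inequalities on a polydisc of radius $c(k+1)/(\lambda_n+k)$, with $c$ small depending on $A$ and $\delta$. Part (b) and estimate \eqref{eq:temp} follow from (a), since a bounded set of distributions is controlled by one seminorm. The last claim follows from \ref{L0}, because \ref{L2} gives $\|e_n\|_{H^{-N}}\le C_N\lambda_n^{d/2-N}$.
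\end{proof}

\section{Criteria for regular directed points: Localized families}\label{sect:crit}

In the next two propositions, $(e_n)$ is $L$-localized modulo $\cR$. We begin with the direct theorem.

\begin{prop}\label{prop:direct}
If $u\in\cS'$ and $\{x_0\}\times\cR\omega_0$ misses $WF_L(u)$, then $\ip u{e_n}$ is $L$-small on $I(U,W)$ for some neighborhood $U\times W$ of $(x_0,\omega_0)$.
\end{prop}

\begin{proof}
By \ref{W1} there are $\delta>0$ and a bounded sequence $u_N\in\mathcal E'$, equal to $u$ on $B_{2\delta}(x_0)$, that satisfies \eqref{eq:WFL} on the $2\delta$-neighborhood of $\cR\omega_0$. Let $U$ and $W$ be the $\delta$-neighborhoods of $x_0$ and $\omega_0$, and let $n\in I(U,W)$.

By Lemma \ref{lem:basic}(b), $\sup_N|\ip{u-u_N}{e_n}|$ is $L$-small. We compute $\ip{u_N}{e_n}$ on the Fourier side. On the exceptional set in \ref{L2} we use \eqref{eq:WFL}, and elsewhere we use the uniform polynomial bound for $\widehat{u_N}$. This gives
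\[
|\ip{u_N}{e_n}|\le\lambda_n^dC^{N+1}(L_N/\lambda_n)^N+Ce^{-c\lambda_n}.
\]
Replace $N$ by $N+d$ and use \eqref{eq:shift}.
\end{proof}

The inverse theorems rest on the following statement about synthesis.

\begin{prop}\label{prop:synth}
Let $(c_n)$ satisfy \eqref{eq:temp}, and let $U\times W$ be a bounded neighborhood of $(x_0,\omega_0)$. Put $v=\int_Ic_ne_n\dd\mu$ and $v_1=\int_{I(U,W)}c_ne_n\dd\mu$.
\begin{enumerate}[label=(\alph*)]
\item The set $\{x_0\}\times\cR\omega_0$ misses $WF_L(v-v_1)$.
\item If $c_n$ is $L$-small on $I(U,W)$, then $v_1\in C^L$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r$ be $L$-small. Since $(\lambda+k)^k\le2^k(\lambda^k+L_k^k)$ and $\lambda^Ar(\lambda)$ is $L$-small, \ref{L0} yields
\begin{equation}\label{eq:moment}
\int_Ir(\lambda_n)(\lambda_n+k)^k\jb{x_n}^{-A}\dd\mu\le C^{k+1}L_k^k\qquad(k\ge0).
\end{equation}
Together with Lemma \ref{lem:basic}(a), this proves (b).

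For (a), write $v-v_1=v_2+v_3$, where $v_2$ is the integral over $x_n\notin U$. Near $x_0$ the second bound in Lemma \ref{lem:basic}(a) applies to all terms of $v_2$. So $v_2$ is of class $C^L$ near $x_0$, by \eqref{eq:moment}. The indices contributing to $v_3$ satisfy $\operatorname{dist}(\cR\omega_n,\cR\omega_0)\ge2\delta$ for some $\delta>0$. By \ref{L2} and \ref{L0}, $|\widehat{v_3}(\xi)|\le Ce^{-c|\xi|}$ on the cone over the $\delta$-neighborhood of $\cR\omega_0$. Now apply \ref{W3} and \ref{W2}.
\end{proof}

\begin{defn}\label{def:resolve}
A countable labelled family $(e_n)$ \textbf{resolves all wavefront sets of $u$ modulo $\cR$} if the following hold for every $(x_0,\omega_0)$. Here $Z=\{x_0\}\times\cR\omega_0$, $c_n=\ip u{e_n}$, and $U\times W$ denotes a neighborhood of $(x_0,\omega_0)$.
\begin{enumerate}[label=(\roman*)]
\item For every $s\in\RR$: $Z$ misses $WF^s(u)$ if and only if $\sum_{n\in I(U,W)}\lambda_n^{2s}|c_n|^2<\infty$ for some $U\times W$.
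\item $Z$ misses $WF(u)$ if and only if there is $U\times W$ such that $c_n=O(\lambda_n^{-N})$ on $I(U,W)$ for all $N$.
\item For every weight sequence $L$: $Z$ misses $WF_L(u)$ if and only if $c_n$ is $L$-small on $I(U,W)$ for some $U\times W$.
\end{enumerate}
\end{defn}

For trivial $\cR$, part (iii) contains \eqref{eq:goal}. For $\cR=O(d)$ the directions drop out, and by \ref{W2} the three statements characterize local regularity at $x_0$.

\begin{thm}\label{thm:abstract}
A Parseval frame of $L^2(\RR^d)$ that is analytically localized modulo $\cR$, with respect to counting measure, resolves all wavefront sets of every $u\in\cS'$ modulo $\cR$.
\end{thm}

\begin{proof}
Multiply $u$ by a test function equal to one near $x_0$. By Lemma \ref{lem:basic}(b), this changes the coefficients with centers near $x_0$ by $O(e^{-c\lambda_n})$, which affects none of the conditions. So let $u\in\mathcal E'$. Then $u=\sum c_ne_n$: this holds for the mollifications of $u$, and Lemma \ref{lem:basic}(c) allows dominated convergence. Part (iii) now follows from Propositions \ref{prop:direct} and \ref{prop:synth}.

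For (i) we first show that, for bounded $U$ and all $s$,
\begin{equation}\label{eq:bessel}
\sum_{x_n\in U}\lambda_n^{2s}|\ip f{e_n}|^2\le C\|f\|_{H^s}^2 .
\end{equation}
Let $\widehat{f_j}$ be the restriction of $\widehat f$ to $2^j/A\le|\xi|\le2^{j+1}A$. For $2^j\le\lambda_n<2^{j+1}$, \ref{L2} gives $|\ip{f-f_j}{e_n}|\le Ce^{-c\lambda_n}\|f\|_{H^s}$, and these terms are summable by \ref{L0}. The remaining terms contribute at most $C\sum_j4^{js}\|f_j\|_2^2\le C\|f\|^2_{H^s}$, by the Parseval identity. This proves \eqref{eq:bessel}.

Suppose that $Z$ misses $WF^s(u)$. Take $\varphi$ and a neighborhood $W'$ of $\cR\omega_0$ as in \ref{W1}. Write $u=(1-\varphi)u+f+g$, where $\widehat f=1_{C(W')}\widehat{\varphi u}$, so that $f\in H^s$. On a small enough $I(U,W)$, the coefficients of $(1-\varphi)u$ and of $g$ are exponentially small, by Lemma \ref{lem:basic}(b) and \ref{L2}. Those of $f$ are covered by \eqref{eq:bessel}.

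Conversely, suppose that the sum in (i) is finite, with $U$ bounded. The dual of \eqref{eq:bessel} for $-s$ shows that $v_1=\sum_{I(U,W)}c_ne_n$ lies in $H^s$. Proposition \ref{prop:synth}(a) handles $u-v_1$.

For (ii), suppose that $Z$ misses $WF(u)$. Choose $U,W$ with compact closures such that $\overline U\times\cR\overline W$ misses $WF(u)$. By (i) and compactness, the sum over $I(U,W)$ is finite for every $s$, so $c_n$ decays rapidly there. Conversely, rapid decay on $I(U,W)$ makes these sums finite, by \ref{L0}. By (i), the open set $U\times\cR W$ then misses every $WF^s(u)$, and hence misses $WF(u)$.
\end{proof}

\section{Criteria for regular directed points: Dilates of one wavelet}\label{sect:group}

For $h\in{\rm GL}(d,\RR)$, let $\pi(y,h)\psi=|\det h|^{-1/2}\psi(h^{-1}(\cdot-y))$ and $W_\psi u(y,h)=\ip u{\pi(y,h)\psi}$. The frequency scale of $\pi(y,h)\psi$ is $\|h^{-1}\|$. We first show that even the weakest direct theorem fails for quasianalytic classes.

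\begin{thm}\label{thm:nogo}
Let $C^L$ be quasianalytic and let $\psi\in L^2(\RR^d)$. Let $h_k\in{\rm GL}(d,\RR)$ be such that $\lambda_k=\|h_k^{-1}\|$ satisfies $1\le\lambda_k\to\infty$ and $\lambda_{k+1}\le C\lambda_k$. If $W_\psi u(0,h_k)$ is $L$-small for every $u\in L^2$ that is analytic near $0$, then $\psi=0$.
\end{thm}

\begin{proof}
Let $E\subset L^2$ be a closed subspace of functions that are analytic near $0$. It is the union of the closed, convex, symmetric sets
\[
\{u\in E:|W_\psi u(0,h_k)|\le m^{N+1}(L_N/\lambda_k)^N\text{ for all }k,N\},\qquad m\in\mathbb N.
\]
By Baire's theorem one of them contains a ball about $0$. So the norms of the functionals $u\mapsto W_\psi u(0,h_k)$ on $E$ are $L$-small.

First let $E$ consist of the functions vanishing on $B_1(0)$. Since $|x|>\lambda_k$ implies $|h_kx|>1$, the norms $\|\psi\|_{L^2(|x|>\lambda_k)}$ are $L$-small. As $\lambda_{k+1}\le C\lambda_k$, the function $R\mapsto\|\psi\|_{L^2(|x|>R)}$ is $L$-small too. Summing over dyadic shells and using \eqref{eq:shift}, we get $\int|x|^N|\psi|\dd x\le C^{N+1}L_N^N$. Thus $\widehat\psi\in C^L$.

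Next let $E$ consist of the functions with spectrum in $\overline{B_1}(0)$. Since $h_k^TB_1(0)\supset B_{1/\lambda_k}(0)$, we get $\|\widehat\psi\|_{L^2(|\xi|<1/\lambda_k)}=O(\lambda_k^{-N})$ for all $N$. So the Taylor series of $\widehat\psi$ at $0$ vanishes. The Denjoy--Carleman theorem, applied on lines through $0$, gives $\widehat\psi=0$.
\end{proof}

\begin{remark}
No group structure is needed here. The theorem applies to $h_k=2^{-k}\,{\rm Id}$, and hence to all classical dyadic wavelet bases. It also applies to every set of dilations that contains a continuous path along which $\|h^{-1}\|\to\infty$.
\end{remark}

Quasianalyticity is the only obstruction. Let $d\ge2$, write $\xi=(\xi_1,\xi')$, and consider the standard shearlet dilation group, consisting of the matrices
\[
\pm h_{a,s}=\pm\begin{pmatrix}a&-\sqrt a\,s^T\\0&\sqrt a\,{\rm Id}\end{pmatrix},\qquad a>0,\ s\in\RR^{d-1}.
\]
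For bounded $s$ and $a\le1$ we have $\|h_{a,s}^{-1}\|\asymp1/a$. If $\sum1/L_N<\infty$, there is a nonzero real $\beta\in C^L(\RR)$ with support in $[1,2]$; see \cite[Theorem 1.3.5]{H1}. Define $\psi$ by $\widehat\psi(\xi)=\beta(\xi_1)e^{-|\xi'|^2/2}$.

\begin{thm}\label{thm:shear}
Let $C^L$ be non-quasianalytic, let $u\in\cS'$, and let $\omega_0$ be the direction of $\pm(1,s_0)$. Then $(x_0,\omega_0)\notin WF_L(u)$ if and only if $W_\psi u(y,\pm h_{a,s})$ is $L$-small as a function of $\lambda=1/a\ge1$, uniformly for $(y,s)$ near $(x_0,s_0)$.
\end{thm}

\begin{proof}
By reflection it suffices to treat the plus sign. Let $I$ be the set of $n=(y,a,s)$ with $a\le1$ and $|s-s_0|\le1$, with the measure $\dd\mu=a^{-d-1}\dd y\dd a\dd s$. Put $e_n=\pi(y,h_{a,s})\psi$, $x_n=y$ and $\lambda_n=\lambda=1/a$, and let $\omega_n$ be the direction of $(1,s)$. We check that this family is $L$-localized with trivial $\cR$. Condition \ref{L0} is clear.

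For $z\in\mathbb C^d$ we have
\[
e_n(y+z)=C\lambda^{(d+1)/4}\,b\big(\lambda(z_1+s\cdot z')\big)\,e^{-\lambda z'\cdot z'/2},\qquad\widehat b=\beta .
\]
Integration by parts gives $|b(\tau)|\le e^{2|\operatorname{Im}\tau|}C^{N+1}(L_N/|\tau|)^N$ for all $N\ge0$. For $x=\operatorname{Re}z$, one of $|x'|$ and $|x_1+s\cdot x'|$ is at least $c|x|$. This proves \ref{L1}.

Next, $|\widehat{e_n}(\xi)|\le C\,1_{[\lambda,2\lambda]}(\xi_1)\exp(-|\xi'-s\xi_1|^2/2\lambda)$. If $\xi_1\in[\lambda,2\lambda]$ and $\xi$ is outside the exceptional set in \ref{L2}, with $A$ large, then $|\xi'-s\xi_1|\ge c(\lambda+|\xi|)$. This proves \ref{L2}.

Necessity is now Proposition \ref{prop:direct}. For sufficiency we may assume $u\in\mathcal E'$, by Lemma \ref{lem:basic}(b). Plancherel's theorem in $y$, extended to $\mathcal E'$ by mollification, shows that $v=\int\ip u{e_n}e_n\dd\mu$ satisfies $\widehat v=m\widehat u$, where
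\[
m(\xi)=\int_0^1\int_{|s-s_0|\le1}\beta(a\xi_1)^2e^{-a|\xi'-s\xi_1|^2}a^{-(d+1)/2}\dd s\dd a .
\]
For $\xi_1>0$, the integral over all $a>0$ and all $s$ equals $\pi^{(d-1)/2}\int\beta(t)^2t^{-d}\dd t$, which we normalize to be $1$. If $\xi_1\ge2$, the restriction $a\le1$ has no effect. If also $|\xi'/\xi_1-s_0|\le1/2$, the omitted values of $s$ contribute $O(e^{-c\xi_1})$. So $(x_0,\omega_0)\notin WF_A(u-v)$ by \ref{W3}, and $(x_0,\omega_0)\notin WF_L(v)$ by Proposition \ref{prop:synth}.
\end{proof}

\section{Towards an extension to the analytic class}\label{sect:filters}

By Theorem \ref{thm:nogo}, the shape of the wavelet has to change with the scale. This section supplies the filters that we use to change it.

\subsection{Balanced Daubechies filters}
For $N\ge1$ and $m=2N-1$, the squared modulus of the Daubechies filter of order $N$ \cite[Chapter 6]{Da} can be written as
\[
M_N(t)=\sum_{k=0}^{N-1}\binom mk\sin^{2k}(t/2)\cos^{2(m-k)}(t/2).
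\]
This is an even, nonnegative trigonometric polynomial of degree at most $m$. It satisfies $M_N(0)=1$ and $M_N(t)+M_N(t+\pi)=1$.

For $\zeta=t+is$, put $P=|\sin(\zeta/2)|^2$ and $Q=|\cos(\zeta/2)|^2$. Then $P+Q=\cosh s$, $Q-P=\cos t$ and $2\sqrt{PQ}=|\sin\zeta|$. If $P\ge Q$, then $P^kQ^{m-k}\le(PQ)^{m/2}$ for $k<N$. Hence
\begin{equation}\label{eq:M}
|M_N(\zeta)|\le(\cosh s)^m\le e^{Ns^2},\qquad|M_N(\zeta)|\le|\sin\zeta|^m\ \text{ if }\cos t\le0 .
\end{equation}

A general trigonometric polynomial of degree $N$ bounded by one may grow like $e^{N|s|}$. The quadratic exponent in \eqref{eq:M} is what we need, but a factor of $M_N$ does not automatically inherit it. The next lemma finds a factor that almost does. The freedom in choosing the roots was used by Daubechies to reduce the asymmetry of her wavelets \cite[Section 8.1]{Da}.

\begin{lem}\label{lem:filter}
There are trigonometric polynomials $a_N$ with real coefficients, such that $a_N(0)=1$ and $|a_N|^2=M_N$ on $\RR$, with the following properties. Put $a_N^0=a_N$ and $a_N^1(\zeta)=e^{-i\zeta}a_N(\pi-\zeta)$, and let $\kappa\in\{0,1\}$.
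\begin{enumerate}[label=(\alph*)]
\item With an absolute constant $C$, for all $t,s\in\RR$,
\[
|a_N^\kappa(t+is)|\le\exp\big(C(Ns^2+N^{5/6}|s|)\big).
\]
\item For $0<\delta\le1$ there are $c,C$, independent of $N$, such that
\[
|a_N^\kappa(t+is)|\le Ce^{-cN}\quad\text{if }(-1)^\kappa\cos t\le-\delta\text{ and }|s|\le\delta/8 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By the Fej\'er--Riesz theorem,
\[
M_N(\zeta)=\gamma\prod_{k=1}^m(e^{i\zeta}-w_k)(e^{-i\zeta}-\overline{w_k}),\qquad\gamma>0,\ |w_k|\le1 .
\]
Since $M_N$ is even, the nonreal $w_k$ occur in conjugate pairs. Choose signs $\epsilon_k=\pm1$ that agree on conjugate pairs. Let $q_k=e^{i\zeta}-w_k$ if $\epsilon_k=1$, and $q_k=1-\overline{w_k}e^{i\zeta}$ otherwise. Then $a_N=\pm\sqrt\gamma\,e^{-iN\zeta}\prod q_k$ has real coefficients and degree at most $N$, and $|a_N|^2=M_N$ on $\RR$. We fix the overall sign by $a_N(0)=1$. Taking logarithms gives
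\begin{equation}\label{eq:log}
\log|a_N(\zeta)|=\frac12\log|M_N(\zeta)|+\frac s2+\sum_{k=1}^m\epsilon_kg_k(\zeta),\qquad g_k=\frac12\log\left|\frac{e^{i\zeta}-w_k}{1-\overline{w_k}e^{i\zeta}}\right| .
\end{equation}

Let $D=\{|t|\le\pi+1,\ |s|\le2\}$. The functions $z\mapsto\log|z-w|$, $|w|\le1$, are uniformly square integrable on bounded sets. Substituting $z=e^{\pm i\zeta}$ therefore shows that $\|g_k\|_{L^2(D)}\le C$, with $C$ absolute. Now choose the signs successively, for one real root or one conjugate pair at a time, so that the new term has nonpositive inner product with the sum of the previous ones. This gives
\[
\Big\|\sum\epsilon_kg_k\Big\|_{L^2(D)}\le C\sqrt N .
\]
The function $\log|a_N|$ is subharmonic and periodic. Averaging \eqref{eq:log} over a disc of radius $r\le1$ and using the Cauchy--Schwarz inequality, we obtain for $|s|\le1$
\begin{equation}\label{eq:mean}
\log|a_N(\zeta)|\le\frac12\sup_{|\zeta'-\zeta|\le r}\log|M_N(\zeta')|+1+\frac{C\sqrt N}r .
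\end{equation}

Take $r=N^{-1/6}$. By \eqref{eq:M}, $\log|a_N(\zeta)|\le Ns^2+CN^{2/3}$, which is at most $CNs^2$ for $N^{-1/6}\le|s|\le1$. Since $|a_N|\le1$ on $\RR$, the three lines theorem gives $\log|a_N(\zeta)|\le CN^{5/6}|s|$ for $|s|\le N^{-1/6}$. For $|s|\ge1$, the degree bound gives $\log|a_N(\zeta)|\le N|s|\le Ns^2$. This proves (a) for $\kappa=0$.

For (b) with $\kappa=0$, take $r=\delta/8$. At a point $\zeta'=t'+is'$ of the disc we have $\cos t'\le-7\delta/8$ and $|s'|\le\delta/4$. Hence $|\sin\zeta'|^2=\sin^2t'+\sinh^2s'\le1-\delta^2/2$. By \eqref{eq:M} and \eqref{eq:mean}, $\log|a_N(\zeta)|\le-c_\delta N+C_\delta\sqrt N$. The statements for $\kappa=1$ follow from the definition of $a_N^1$.
\end{proof}

For $\kappa\in\{0,1\}^d$, put $\ba_N^\kappa(t)=\prod_{\nu=1}^da_N^{\kappa_\nu}(t_\nu)$. By the definition of $a_N^1$ and the identity $M_N(t)+M_N(t+\pi)=1$, the matrix $(\ba_N^\kappa(t+\pi\kappa'))_{\kappa,\kappa'}$ is unitary for $t\in\RR^d$.

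\subsection{Scaling functions and splitting rules}
For a bounded, exponentially decaying function $G$ and $h>0$, let $X(G,h)$ be the system of functions with Fourier transforms
\[
h^{d/2}G(\xi)e^{-ih\ell\cdot\xi},\qquad\ell\in\ZZ^d .
\]
Let $E_f(G,h)$ be the sum of the squared moduli of the coefficients of $f\in L^2$ in this system. Expansion in a Fourier series gives
\begin{equation}\label{eq:energy}
E_f(G,h)=(2\pi)^{-d}\int_{[0,2\pi/h]^d}|[f,G]_h|^2\dd\xi,\qquad[f,G]_h(\xi)=\sum_{\gamma\in\ZZ^d}(\widehat f\,\overline G)(\xi+2\pi\gamma/h).
\end{equation}
The system is orthonormal if and only if $\sum_\gamma|G(\xi+2\pi\gamma/h)|^2=1$ almost everywhere. The following rules are standard; compare \cite[Section 10.5]{Da} and \cite{RS}.

\begin{lem}\label{lem:split}
Let $m_\kappa$, $\kappa\in\{0,1\}^d$, be trigonometric polynomials, and put $G_\kappa(\xi)=m_\kappa(h\xi)G(\xi)$.
\begin{enumerate}[label=(\alph*)]
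\item If $\sum_\kappa|m_\kappa|^2=1$, then $E_f(G,h)=\sum_\kappa E_f(G_\kappa,h)$.
\item If $(m_\kappa(t+\pi\kappa'))_{\kappa,\kappa'}$ is unitary for all real $t$, then $E_f(G,h)=\sum_\kappa E_f(G_\kappa,2h)$. If moreover $X(G,h)$ is orthonormal, so is each $X(G_\kappa,2h)$.
\end{enumerate}
\end{lem}

\begin{proof}
Insert $[f,G_\kappa]_h(\xi)=\overline{m_\kappa(h\xi)}[f,G]_h(\xi)$ and
\[
[f,G_\kappa]_{2h}(\xi)=\sum_{\kappa'}\overline{m_\kappa(h\xi+\pi\kappa')}\,[f,G]_h(\xi+\pi\kappa'/h)
\]
into \eqref{eq:energy}. The last claim follows from $\sum_{\kappa'}|m_\kappa(t+\pi\kappa')|^2=1$.
\end{proof}

For $j\ge0$ define
\[
\Phi_j(\xi)=\prod_{l>j}\ba^0_{2^l}(2^{-l}\xi),\qquad\Theta_j(\xi)=\Phi_j(\xi)\,\Phi_j(4\xi).
\]
Lemma \ref{lem:filter}(a) and the Schwarz lemma give $|a_N(\zeta)-1|\le CN^{5/6}|\zeta|$ for $|\zeta|\le N^{-5/6}$. Since $\sum2^{-l/6}<\infty$, the products define entire functions, and $\Phi_j\to1$ locally uniformly as $j\to\infty$.

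\begin{lem}\label{lem:scaling}
If $|\xi|_\infty\ge\frac{4\pi}32^j$ and $|\eta|\le2^j/16$, then one of the one-variable factors of $\Phi_j(\xi+i\eta)$ has modulus at most $Ce^{-c|\xi|}$. The system $X(\Phi_j,2^{-j})$ is orthonormal.
\end{lem}

\begin{proof}
Let $|\xi_\nu|=|\xi|_\infty$. There is $l>j$ with $2^{-l}|\xi_\nu|\in[2\pi/3,4\pi/3)$, and then $2^l\asymp|\xi|$. Apply Lemma \ref{lem:filter}(b), with $\delta=1/2$, to the corresponding factor.

For $J>j$, let $\Phi_{j,J}$ be the product over $j<l\le J$, multiplied by the indicator function of $[-2^J\pi,2^J\pi)^d$. Repeated use of Lemma \ref{lem:split}(b) shows that $X(\Phi_{j,J},2^{-j})$ is orthonormal. On the support of $\Phi_{j,J}$, the index $l$ found above is at most $J$. So $|\Phi_{j,J}(\xi)|\le C_je^{-c|\xi|}$, uniformly in $J$. Hence $\Phi_{j,J}\to\Phi_j$ in $L^2$, and orthonormality passes to the limit.
\end{proof}

\subsection{Packet filters}
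To separate directions, we subdivide each frequency band by wavelet packets whose filters vary with the depth, an idea used in \cite{HN}. For $j\ge1$, let $p_j=1+\lfloor j/3\rfloor$. For a word $\varepsilon=(\varepsilon^0,\dots,\varepsilon^{p_j-1})$ with letters $\varepsilon^k\in\{0,1\}^d$, put
\[
P_{j,\varepsilon}(t)=\prod_{k=0}^{p_j-1}\ba^{\varepsilon^k}_{2^{j-3k}}(2^kt).
\]
The orders decrease with $k$ so that the exponents from Lemma \ref{lem:filter}(a) will be summable.

Let $\tau(t)=\pi-|\pi-2t|$ be the tent map on $[0,\pi]$, so that $\cos\tau(t)=\cos2t$. It maps both open halves of the interval onto $(0,\pi)$. We can therefore fix $\theta_\varepsilon\in(0,\pi)^d$ with
\[
(-1)^{\varepsilon^k_\nu}\cos(2^k\theta_{\varepsilon,\nu})>0\qquad(0\le k<p_j,\ 1\le\nu\le d).
\]

\begin{lem}\label{lem:packet}
For $0<\delta\le1$ there are $c,C$ such that $|P_{j,\varepsilon}(t)|\le Ce^{-c2^j}$ for all $j$, all $\varepsilon$, and all $t\in[0,\pi]^d$ with $|t-\theta_\varepsilon|_\infty\ge\delta$.
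\end{lem}

\begin{proof}
Consider a coordinate in which $|t-\theta|\ge\delta$, and drop it from the notation. Put $D_k=|\tau^k(t)-\tau^k(\theta)|$. Suppose that $D_k\ge\delta$ and that $\tau^k(t)$ lies within $\delta/8$ of the half of $[0,\pi]$ containing $\tau^k(\theta)$. Then $D_{k+1}\ge2D_k-\delta/2\ge\frac32D_k$.

Since $D_k\le\pi$, the second supposition must fail for some $k\le k(\delta)$. If $p_j>k(\delta)$, this means that $(-1)^{\varepsilon^k}\cos(2^kt)\le-\sin(\delta/8)$. By Lemma \ref{lem:filter}(b), the corresponding factor is at most $C\exp(-c2^{j-3k(\delta)})$. All other factors have modulus at most one. The finitely many $j$ with $p_j\le k(\delta)$ are absorbed into $C$.
\end{proof}

\section{Criteria for regular directed points: Orthonormal bases and tight frames}\label{sect:main}

We now define three systems. In the formulas, $j\ge1$ is the level, $t=2^{-j}\xi$, $\mathbf 1=(1,\dots,1)$, and $\kappa$ runs through $\{0,1\}^d\setminus\{0\}$.
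\begin{itemize}
\item $\mathcal B_0$ consists of $X(\Phi_0,1)$ and the systems $X\big(\ba^\kappa_{2^j}(t)\Phi_j(\xi),\,2^{1-j}\big)$.
\item $\mathcal B_1$ consists of $X(\Phi_0,1)$ and the systems $X\big(P_{j,\varepsilon}(t)\Phi_j(\xi),\,2^{p_j-j}\big)$ with $\varepsilon^0\ne0$.
\item $\mathcal F$ consists of $X(\Theta_0,1)$ and, for all words $\varepsilon$, the systems
\begin{align}
&X\big(P_{j,\varepsilon}(t+\tfrac\pi2\mathbf 1)\,\ba^\kappa_{2^j}(4t)\,\Theta_j(\xi),\,2^{p_j-j}\big),\label{eq:F1}\\
&X\big(\ba^\kappa_{2^j}(t)\,\ba^0_{2^j}(4t)\,\Theta_j(\xi),\,2^{1-j}\big).\label{eq:F2}
\end{align}
\end{itemize}
The element of $X(G,h)$ with index $\ell$ has center $x_n=h\ell$. Its scale is $\lambda_n=2^j$, where $j=0$ for the first system in each list. Its direction is that of $\theta_\varepsilon$ for the packets in $\mathcal B_1$, that of $\theta_\varepsilon-\frac\pi2\mathbf 1\ne0$ in \eqref{eq:F1}, and arbitrary otherwise. In each of the three systems, every unit cube contains $O(2^{jd})$ centers of level $j$, counted with multiplicity.

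\begin{remark}
The frame $\mathcal F$ is an oversampled pyramid in the spirit of \cite{SF}. The factor $\Phi_j(4\xi)$ confines level $j$ to $|t|_\infty\le\pi/3$, up to exponentially small tails. The shift by $\frac\pi2\mathbf 1$ then moves the mirror images of each packet out of this region, which separates opposite directions. The elements in \eqref{eq:F2} are exponentially small. They serve to cancel the aliasing exactly.
\end{remark}

\begin{thm}\label{thm:main}
Let $d\ge1$ and $u\in\cS'(\RR^d)$.
\begin{enumerate}[label=(\alph*)]
\item $\mathcal B_0$ is an orthonormal basis of $L^2(\RR^d)$ consisting of real-valued Schwartz functions. It resolves all wavefront sets of $u$ modulo $O(d)$. In particular, $u$ is analytic near $x_0$ if and only if, for some $c,C>0$,
\[
|\ip u{e_n}|\le Ce^{-c\lambda_n}\quad\text{whenever }|x_n-x_0|<c .
\]
\item $\mathcal B_1$ is an orthonormal basis of real-valued Schwartz functions. It resolves all wavefront sets of $u$ modulo the group of the $2^d$ sign changes of the coordinates.
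\item $\mathcal F$ is a Parseval frame of Schwartz functions. It resolves all wavefront sets of $u$ modulo the trivial group. In particular, it satisfies \eqref{eq:goal}.
\end{enumerate}
\end{thm}

\begin{proof}
We verify the hypotheses of Theorem \ref{thm:abstract}. Condition \ref{L0} follows from the count of the centers.

\smallskip\noindent\emph{Step 1: The Parseval identity.}
We have $\Phi_{j-1}(\xi)=\ba^0_{2^j}(t)\Phi_j(\xi)$. By Lemma \ref{lem:split}(b), $E_f(\Phi_j,2^{-j})$ is the sum of $E_f(\Phi_{j-1},2^{1-j})$ and the energy of $f$ in level $j$ of $\mathcal B_0$. Splitting the latter $p_j-1$ more times gives level $j$ of $\mathcal B_1$.

For $\mathcal F$, apply Lemma \ref{lem:split}(a) to $X(\Theta_j,2^{-j})$, using the $2^d$ filters $\ba^\kappa_{2^j}(4t)$. Splitting the parts with $\kappa\ne0$ by the shifted packet filters gives \eqref{eq:F1}. Splitting the part with $\kappa=0$ once, by Lemma \ref{lem:split}(b), gives \eqref{eq:F2} and $X(\Theta_{j-1},2^{1-j})$.

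By telescoping, the energy of $f$ in the levels up to $J$ is $E_f(\Phi_J,2^{-J})$ for the two bases, and $E_f(\Theta_J,2^{-J})$ for the frame. If $\widehat f$ is compactly supported, \eqref{eq:energy} shows that both tend to $\|f\|_2^2$. By density, all three systems are Parseval frames. The elements of $\mathcal B_0$ and $\mathcal B_1$ have norm one, by Lemmas \ref{lem:scaling} and \ref{lem:split}(b), so these two systems are orthonormal bases. They are real-valued because the filters have real coefficients.

\smallskip\noindent\emph{Step 2: Localization in space.}
Let $G$ be a generator of level $j$, and let $\lambda=2^j$. It is a product of factors $a_N^\kappa(q\xi_\nu+\text{real constant})$, where $(N,q)$ is one of
\[
(2^l,2^{-l}),\quad(2^l,2^{2-l})\quad(l\ge j),\qquad(2^{j-3k},2^{k-j})\quad(0\le k<p_j).
\]
Each pair occurs at most $2d$ times. Summing over the factors gives $\sum Nq^2\le C\lambda^{-1}$ and $\sum N^{5/6}q\le C\lambda^{-1/6}$. By Lemma \ref{lem:filter}(a), the product of any subset of the factors, evaluated at $\xi+i\eta$, has modulus at most $e^{B(\eta)}$, where
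\[
B(\eta)=C_0\big(|\eta|^2/\lambda+\lambda^{-1/6}|\eta|\big).
\]
Combining this with Lemma \ref{lem:scaling}, we get
\begin{equation}\label{eq:tail}
|G(\xi+i\eta)|\le Ce^{B(\eta)-c|\xi|}\qquad\big(|\xi|_\infty\ge\tfrac{4\pi}3\lambda,\ |\eta|\le\lambda/16\big).
\end{equation}
So $e_n$ is holomorphic in a fixed strip. In its Fourier integral we may shift the contour to $\eta=\epsilon\lambda(x-x_n)/|x-x_n|$, for any $0\le\epsilon\le1/16$. Since $h\le1$, this gives, for $|y|\le c$,
\begin{equation}\label{eq:space}
|e_n(x+iy)|\le C\lambda^d\exp\big(C\lambda|y|+C_0\epsilon^2\lambda+C_0\epsilon\lambda^{5/6}-\epsilon\lambda|x-x_n|\big).
\end{equation}
The choice $\epsilon=1/(16\lambda)$ gives the first bound in \ref{L1}, and shows that $e_n\in\cS$.

If $|x-x_n|\ge\delta$, take $\epsilon=\min(1/16,\delta/(4C_0))$. Then $C_0\epsilon^2\lambda+C_0\epsilon\lambda^{5/6}\le\epsilon\lambda\delta/2+C_\delta$, and therefore
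\begin{equation}\label{eq:far}
|e_n(x+iy)|\le C_\delta\exp\big(C\lambda|y|-c_\delta\lambda|x-x_n|\big)\qquad(|x-x_n|\ge\delta).
\end{equation}
This is the second bound in \ref{L1}, for the analytic class.

\smallskip\noindent\emph{Step 3: Localization in frequency.}
All factors have modulus at most one on $\RR^d$, so $|\widehat{e_n}|\le1$. By \eqref{eq:tail} it suffices to consider $j\ge1$ and $|t|_\infty\le4\pi/3$. Outside the exceptional set in \ref{L2}, we must find one factor that is \emph{small}, meaning at most $Ce^{-c\lambda}$.

For $\mathcal B_0$, the factor $\ba^\kappa_{2^j}(t)$ is small when $|t|_\infty\le\pi/3$, by Lemma \ref{lem:filter}(b). This is \ref{L2} modulo $O(d)$.

For $\mathcal B_1$, suppose that $\big||t_\nu|-\theta_{\varepsilon,\nu}\big|\ge\delta$ for some $\nu$, where $\delta\le1$. If $|t_\nu|\ge\pi+\delta/4$, then the factor $a_{2^{j+1}}(t_\nu/2)$ of $\Phi_j$ is small. Otherwise, the point $t'\in[0,\pi]$ with $\cos t'=\cos t_\nu$ satisfies $|t'-\theta_{\varepsilon,\nu}|\ge\delta/2$. As $|P_{j,\varepsilon}|$ is even and $2\pi$-periodic in each variable, Lemma \ref{lem:packet} shows that $P_{j,\varepsilon}(t)$ is small. Since $\varepsilon^0\ne0$, we have $\pi/2<|\theta_\varepsilon|_\infty<\pi$. So \ref{L2} holds modulo sign changes.

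For $\mathcal F$, Lemma \ref{lem:scaling} shows that $\Phi_j(4\xi)$ is small when $|t|_\infty\ge\pi/3$. So let $|t|_\infty\le\pi/3$. In \eqref{eq:F2} the factor $\ba^\kappa_{2^j}(t)$ is then small. In \eqref{eq:F1} the factor $\ba^\kappa_{2^j}(4t)$ is small when $|t|_\infty\le\pi/12$. Finally, suppose that $|t|_\infty\ge\pi/12$ and $|t/|t|-\omega_n|\ge\delta$. Then
\[
\big|t+\tfrac\pi2\mathbf 1-\theta_\varepsilon\big|\ge\delta|t|/2\ge\delta\pi/24 .
\]
Since $t+\frac\pi2\mathbf 1\in[0,\pi]^d$, Lemma \ref{lem:packet} shows that the packet factor is small. This is \ref{L2} for the trivial group.
\end{proof}

As an application, the orthogonal expansion in $\mathcal B_0$ converges exponentially fast wherever the function is analytic, however rough the function is elsewhere.

\begin{cor}\label{cor:conv}
Let $\Pi_J$ be the orthogonal projection onto the closed span of the elements of $\mathcal B_0$ of level at most $J$. If $u\in L^2(\RR^d)$ is analytic in a neighborhood of a compact set $K$, then $\sup_K|u-\Pi_Ju|\le Ce^{-c2^J}$ for some $c,C>0$.
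\end{cor}

\begin{proof}
We have $u-\Pi_Ju=\sum_{\lambda_n>2^J}\ip u{e_n}e_n$. By Theorem \ref{thm:main}(a) and compactness, there is $\delta>0$ such that $|\ip u{e_n}|\le Ce^{-c\lambda_n}$ whenever $\operatorname{dist}(x_n,K)\le\delta$. For these terms use $|e_n|\le C\lambda_n^d$. For the others use $|\ip u{e_n}|\le\|u\|_2$ and \eqref{eq:far}.
\end{proof}

\subsection{Compactly supported wavelets}
An orthonormal basis that characterizes local analyticity must consist of analytic functions, since each element has only one nonzero coefficient. Such a basis cannot have compactly supported elements. The next theorem shows that it is enough to relax orthonormality by an arbitrarily small amount.

Fix a real $\chi\in C_c^\infty(B_2(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_1(0)$. For $R\ge1$, put $\widetilde e_n=\chi((\cdot-x_n)/R)\,e_n$, with the same labels as $e_n$.

\begin{thm}\label{thm:compact}
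Let $0<\epsilon<1$, and let $R$ be sufficiently large. Then the truncations of $\mathcal B_0$ and $\mathcal B_1$ are Riesz bases of $L^2(\RR^d)$, and the truncation of $\mathcal F$ is a frame. All three have bounds $(1-\epsilon)^2$ and $(1+\epsilon)^2$, and consist of $C^\infty$ functions supported in balls of radius $2R$. They resolve all wavefront sets of every $u\in\mathcal D'(\RR^d)$, modulo the same groups as in Theorem \ref{thm:main}.
\end{thm}

\begin{proof}
Put $g_n=e_n-\widetilde e_n$. By \eqref{eq:far}, $|g_n(x)|\le Ce^{-c\lambda_n|x-x_n|}$, and $g_n$ vanishes for $|x-x_n|\le R$. The Cauchy--Schwarz inequality gives
\[
\sum_n|\ip f{g_n}|^2\le\Big(\sup_n\|g_n\|_1\Big)\Big(\sup_x\sum_n|g_n(x)|\Big)\|f\|_2^2 .
\]
By the count of the centers, both suprema tend to zero as $R\to\infty$. For large $R$, the coefficient map of $(\widetilde e_n)$ thus differs by at most $\epsilon$ in norm from that of $(e_n)$. The latter is an isometry, and is unitary for the two bases. This proves the first assertions.

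Let $u\in\mathcal D'$, and let $\varphi\in C_c^\infty$ equal one on $B_{2R+1}(x_0)$. For $|x_n-x_0|<1$, Lemma \ref{lem:basic}(a) gives
\[
\ip u{\widetilde e_n}=\ip{\varphi u}{\widetilde e_n}=\ip{\varphi u}{e_n}+O(e^{-c\lambda_n}).
\]
The error affects none of the conditions in Definition \ref{def:resolve}. Apply Theorem \ref{thm:main} to $\varphi u$.
\end{proof}

\subsection{Discussion and comparison with earlier results}
The truncated frame of Theorem \ref{thm:compact} has none of the three limitations recalled in the introduction. Its direct and inverse criteria coincide, it distinguishes opposite directions, and it does not depend on the regularity being tested or on the order of the distribution. It also covers all directions, whereas the criteria of \cite{FG} concern those in the open dual orbit. What is given up is generation by a dilation group. Theorem \ref{thm:nogo} shows that this is unavoidable for quasianalytic classes, as long as decay is measured against $\|h^{-1}\|$.

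The notion of finite regularity in \cite{FG} is a pointwise bound on $\widehat{\varphi u}$, while Definition \ref{def:resolve}(i) uses H\"ormander's $L^2$-based notion. For the latter, criteria by weighted square sums were already known for curvelets and shearlets \cite{CD,HPS}. The main novelty here lies in part (iii) of Definition \ref{def:resolve} for quasianalytic classes, and in obtaining it from an orthonormal basis or a tight frame.

Our systems do not follow a parabolic scaling law: estimate \eqref{eq:space} localizes them only at scale $\lambda^{-1/6}$. We have not tried to optimize this exponent, which comes from Lemma \ref{lem:filter}. We leave open whether a finer choice of roots gives uniform Gaussian bounds at scale $\lambda^{-1/2}$.

\begin{thebibliography}{99}
\bibitem{Ba} G.~Battle, \emph{Phase space localization theorem for ondelettes}, J. Math. Phys. 30 (1989), 2195--2196.
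\bibitem{BN} M.~Z.~Berkolaiko and I.~Ya.~Novikov, \emph{On infinitely smooth compactly supported almost-wavelets}, Math. Notes 56 (1994), 877--883.
\bibitem{CD} E.~J.~Cand\`es and D.~L.~Donoho, \emph{Continuous curvelet transform I. Resolution of the wavefront set}, Appl. Comput. Harmon. Anal. 19 (2005), 162--197.
\bibitem{CoDy} A.~Cohen and N.~Dyn, \emph{Nonstationary subdivision schemes and multiresolution analysis}, SIAM J. Math. Anal. 27 (1996), 1745--1769.
\bibitem{Da} I.~Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, 1992.
\bibitem{DV} A.~Debrouwere and J.~Vindas, \emph{Discrete characterizations of wave front sets of Fourier--Lebesgue and quasianalytic type}, J. Math. Anal. Appl. 438 (2016), 889--908.
\bibitem{DH} J.~Dziuba\'nski and E.~Hern\'andez, \emph{Band-limited wavelets with subexponential decay}, Canad. Math. Bull. 41 (1998), 398--403.
\bibitem{FFV} J.~Fell, H.~F\"uhr and F.~Voigtlaender, \emph{Resolution of the wavefront set using general continuous wavelet transforms}, J. Fourier Anal. Appl. 22 (2016), 997--1058.
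\bibitem{FG} H.~F\"uhr and M.~Ghandehari, \emph{Wavelet characterizations of the Sobolev wavefront set: bandlimited wavelets and compactly supported wavelets}, arXiv:2402.02796.
\bibitem{Gr} P.~Grohs, \emph{Continuous shearlet frames and resolution of the wavefront set}, Monatsh. Math. 164 (2011), 393--426.
\bibitem{HPS} B.~Han, S.~Paul and N.~K.~Shukla, \emph{Microlocal analysis and characterization of Sobolev wavefront sets using shearlets}, Constr. Approx. 55 (2022), 661--704.
\bibitem{HN} N.~Hess-Nielsen, \emph{Control of frequency spreading of wavelet packets}, Appl. Comput. Harmon. Anal. 1 (1994), 157--168.
\bibitem{H1} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{H3} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{KL} G.~Kutyniok and D.~Labate, \emph{Resolution of the wavefront set using continuous shearlets}, Trans. Amer. Math. Soc. 361 (2009), 2719--2754.
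\bibitem{MP} H.~N.~Mhaskar and J.~Prestin, \emph{Polynomial operators for spectral approximation of piecewise analytic functions}, Appl. Comput. Harmon. Anal. 26 (2009), 121--142.
\bibitem{RS} A.~Ron and Z.~Shen, \emph{Affine systems in $L_2(\RR^d)$: the analysis of the analysis operator}, J. Funct. Anal. 148 (1997), 408--447.
\bibitem{ST} E.~B.~Saff and V.~Totik, \emph{Polynomial approximation of piecewise analytic functions}, J. London Math. Soc. 39 (1989), 487--498.
\bibitem{SF} E.~P.~Simoncelli and W.~T.~Freeman, \emph{The steerable pyramid: a flexible architecture for multi-scale derivative computation}, Proc. IEEE Int. Conf. Image Processing, 1995.
\bibitem{Sj} J.~Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95, 1982.
\end{thebibliography}

\end{document}
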